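\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\End}{\operatorname{End}}
\newcommand{\con}{\mathrm{con}}
\title{The conjugate filtration and transcendence of $E_2$ modulo primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

Let $V$ be a smooth projective variety over a number field $K\subset\C$. Modulo a prime $\p$ of good reduction, its de Rham cohomology carries, besides the Hodge filtration $F^\bullet$, a conjugate filtration $F^\bullet_{\con}$, which we index so that $F^1_{\con}$ consists of the locally exact classes. This second filtration moves with $\p$, so it should be hard for a fixed class to stay inside it. Suppose that $\xi\in H^r_{DR}(V/K)$ lies in $F^i_{\con}$ modulo almost all (that is, all but finitely many) $\p$. A question going back to Ogus (cf.\ [O], \S2) asks whether the following holds:

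\bigskip

\noindent (*) {\it The class $\xi$ lies in $F^i$.}

\bigskip

\noindent One expects the sharper statement:

\bigskip

\noindent (**) {\it The class $\xi$ lies in the complexification of a rational Hodge substructure of $H^r(V(\C),\Q)$ contained in $F^i$.}

\bigskip

For $r=1$ both follow from the algebraicity theorems of the Chudnovskys, Andr\'e and Bost [CC], [A], [Bo]. In higher degree there are results under the much stronger hypothesis that $\xi$ is a Tate class for the crystalline Frobenius maps (cf.\ [T]). If $V$ is a power of an elliptic curve $E$, then (*) is clear when $E$ has infinitely many supersingular primes, since the two filtrations agree there. By Elkies [E] this is so when $K$ has a real place, but it is not known in general.

For powers of a curve without complex multiplication, (**) is a transcendence statement. It says that the residues $E_2=E_{p+1}/E_{p-1}$ of $E$ at its ordinary primes satisfy no fixed polynomial equation. For the Hasse invariants $E_{p-1}$ of a curve over $\Q$ the analogous statement was proved by Luca and Zudilin [LZ] (cf.\ also [MS]). Their argument uses that these residues are represented by integers of size $O(\sqrt p)$, and no such representatives are available for $E_2$. Transcendence of the $p$-adic value of $E_2$ at one prime (cf.\ [Mo]) is a different matter, since it says nothing about the residue.

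We prove (*) for all powers of all elliptic curves over all number fields. We prove (**), and with it the transcendence of $E_2$, for a class containing a positive proportion of the elliptic curves over $\Q$. We know of no earlier example of this transcendence.

The idea is as follows. If $\p$ divides the value at $j(E)$ of a Hilbert class polynomial, then certain curves isogenous to $E$ become isomorphic modulo $\p$, and so do their conjugate filtrations. If these filtrations came from a fixed line in characteristic zero, the resulting congruences would force an auxiliary polynomial to have too many zeros. Forcing zeros by congruences in this way is familiar from Walsh [W]. The counting of endomorphisms follows Gross--Zagier [GZ] and Charles [Ch], and the comparison with the height of singular moduli follows Habegger [H].

\bigskip

We now fix notation. Write
\[E:\ y^2=4x^3-g_2x-g_3,\qquad \Delta=g_2^3-27g_3^2,\qquad \omega=dx/y,\qquad \eta=x\,dx/y,\]
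and $j=j(E)$. Let $\p$ be a prime of residue characteristic $p\ge5$ at which this model has good reduction. The line $F^1_{\con}H^1_{DR}$ consists of the classes of those differentials which are exact in the function field of the reduction. If $\p$ is supersingular it is spanned by $\omega$. If $\p$ is ordinary it is spanned by $\eta+c_\p\omega$, where
\[c_\p=-a_{p-2}/a_{p-1},\qquad (4x^3-g_2x-g_3)^{(p-1)/2}\equiv\sum a_ix^i \pmod\p.\]
One has $-12c_\p=(E_{p+1}/E_{p-1})(E,\omega)$, the residue of the $p$-adic $E_2$ of Katz [K].

For $E$ defined over $\Q$, let $d_E$ be the discriminant of the field $\Q(\sqrt\Delta)$, with $d_E=1$ if $\Delta$ is a square. Two conditions will be relevant:

\bigskip

(i) $E$ admits an isogeny of prime degree defined over $\Q$.

\bigskip

(ii) $d_E$ is either positive and odd, or negative and even.

\bigskip

For instance (ii) holds for $y^2=x^3+ax+b$ whenever $a,b\in\Z$, $b$ is odd, and the cubic has three real roots.

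\begin{theorem}
Let $E$ be an elliptic curve over a number field $K$.

\medskip\noindent
1) Statement (*) holds for $V=E^n$, for all $n,r,i$.

\medskip\noindent
2) Assume that $E$ has no complex multiplication over $\bar K$. Assume also either that $E$ comes from a curve over $\Q$ satisfying (i) or (ii), or that $E$ has only finitely many supersingular primes. Then for every nonzero $\Phi\in K[T]$ there are infinitely many ordinary primes $\p$ with $\Phi(c_\p)\ne0$. Moreover (**) holds for $V=E^n$, for all $n,r,i$.
\end{theorem}

Over $\Q$, assertion 2) says that $(c_p)_p$, completed by $0$ at the other primes, is a transcendental element of the $\Q$-algebra $\prod_p\mathbf F_p/\bigoplus_p\mathbf F_p$. This fails for curves with complex multiplication, where $c_\p$ is the reduction of a fixed number. We expect 2) for every curve without complex multiplication, but we do not prove it in that generality. The main estimate, Lemma 4, does hold for all of them. Conditions (i) and (ii) serve only to show that values of class polynomials have enough ordinary prime factors.

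\bigskip

We begin with the transcendence statement in 2); the rest of the Theorem will follow quickly from it. A closing remark spells out the case of Legendre curves.

Until further notice $E$ is any curve over $K$ without complex multiplication. In particular $g_2g_3\neq0$. After rescaling we assume $g_2,g_3\in4\cO_K$. Implied constants may depend on $E$, $K$, $\epsilon$ and the other fixed data, but never on the large parameters $X,Y$.

The letter $D$ denotes the discriminant of an imaginary quadratic order, $h(D)$ its class number and $H_D$ its Hilbert class polynomial. Normalize the absolute values $|\ |_v$ of $K$ so that the product formula holds and a uniformizer at $\p$ has absolute value $1/N\p$. Extend each of them to $\bar K$, and put
\[\delta_v(D)=\sum_{H_D(j')=0}\log^+|j-j'|_v^{-1}.\]
If $j$ is integral at $\p$ then $\delta_\p(D)=\operatorname{ord}_\p H_D(j)\cdot\log N\p$. The sum $\sum_v\delta_v(D)$ is $[K:\Q]$ times the sum of the heights of the numbers $j-j'$. The $j'$ are algebraic integers, and the one attached to a reduced form with first coefficient $a$ has $\log^+|j'|\ll|D|^{1/2}/a$. There are $\ll a^\epsilon\gcd(a,D)^{1/2}$ such forms for each $a\le|D|^{1/2}$. This gives the standard bounds
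\begin{equation}\label{triv}
h(D)\ll|D|^{1/2+\epsilon},\qquad \sum_v\delta_v(D)\ll|D|^{1/2+\epsilon}.
\end{equation}
Recall also that $\sum_{|D|\le Y}h(D)\ll Y^{3/2}$.

Let $\p$ be a prime at which $j$ is integral. Let $R$ be the ring of integers of the completed maximal unramified extension of $K_\p$, enlarged if necessary so that $E$ acquires good reduction. Write $\m$ for its maximal ideal, $\operatorname{ord}$ for its valuation and $\bar E$ for the special fibre. The rings $\End(E\bmod\m^n)$ form a decreasing chain in $\End(\bar E)$ with intersection $\Z$. For a quadratic subring $\cO\subset\End(\bar E)$ let $n(\cO)$ be the largest $n$ with $\cO\subset\End(E\bmod\m^n)$.

\begin{lemma}
There is an integer $w$, equal to $1$ if $\p\nmid6g_2g_3\Delta$, with the following property. For each singular modulus $j'$ with $\operatorname{ord}(j-j')>0$ one can choose a lifting of $\bar E$ with invariant $j'$, with endomorphism ring $\cO(j')\subset\End(\bar E)$, so that for every $\cO$
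\[\sum_{\cO(j')=\cO}\operatorname{ord}(j-j')\le w\,n(\cO).\]
\end{lemma}

\begin{proof}
The universal deformation of $\bar E$ lives over $R[[s]]$. Let $j(s)$ be its invariant, and let $E$ correspond to $s=s_0$. Take for $w$ the Weierstrass degree of $j(s)-j$. It is finite, and it is $1$ if $\p\nmid6g_2g_3\Delta$, because then $j$ is a coordinate on the deformation space. Up to a unit, $j(s)-j'$ is a product of $w$ factors $s-s'$. Choose the lifting given by a root $s'$ closest to $s_0$, so that $\operatorname{ord}(j-j')\le w\operatorname{ord}(s_0-s')$.

The locus to which $\cO$ lifts is defined by an ideal $I\subset R[[s]]$. Every element of $I$ vanishes at the distinct points $s'$ with $\cO(j')=\cO$, so it is $\prod(s-s')$ times a series with integral coefficients. Evaluating at $s_0$ gives $n(\cO)\ge\sum\operatorname{ord}(s_0-s')$.
\end{proof}

Fix $c\in\cO_K$. Let $S(c)$ be the set of ordinary primes $\p\nmid6g_2g_3\Delta$ with $c\equiv c_\p \pmod\p$. We are going to transport the line spanned by $\eta+c\omega$ along isogenies.

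Let $C\subset E(\bar K)$ be a subgroup of odd prime order $N$, and let $\varphi_C:E\to E_C$ be the quotient. Give $E_C$ the Weierstrass model for which $\varphi_C^*\omega_C=\omega$. With sums over $Q\in C\setminus\{0\}$, V\'elu's formulas [V] read
\[g_{2,C}=g_2+\sum(60x_Q^2-5g_2),\qquad g_{3,C}=g_3+\sum(140x_Q^3-21g_2x_Q-14g_3).\]
The pull-back of the $x$-coordinate of $E_C$ is the sum of the $N$ translates of $x$, minus $\sum x_Q$. Translation changes $\eta$ by an exact form. So if we put $c_C=Nc+\sum x_Q$, then
\begin{equation}\label{pull}
\varphi_C^*(\eta_C+c_C\omega_C)-N(\eta+c\omega)\quad\text{is exact,}
\end{equation}
and the same holds modulo any prime not dividing $6N\Delta$. Set
\[z_C=(Nc_C,\ N^2g_{2,C},\ N^3g_{3,C}).\]
The numbers $Nx_Q$ are algebraic integers, and all conjugates of $x_Q$ are $O(N^2)$. Hence the coordinates of $z_C$ are algebraic integers with conjugates bounded by $N^{O(1)}$. By Serre [S1], for large $N$ the $N+1$ points $z_C$ are conjugate over $K$.

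\begin{lemma}
Let $\p\in S(c)$ and $n=\operatorname{ord}_\p H_D(j)\ge1$. Let $N,N'\ne p$ be odd primes with $(D/N)=(D/N')=1$, which are the norms of two ideals $\n,\n'$ in the same class of the order of discriminant $D$. Then there are subgroups $C,C'$ of orders $N,N'$ and a unit $\lambda\in R$ such that $z_C=(z_1,z_2,z_3)$ and $z_{C'}=(z_1',z_2',z_3')$ lie in $R^3$ and satisfy
\[z_1'\equiv\lambda z_1\pmod\m,\qquad z_2'\equiv\lambda^2z_2,\quad z_3'\equiv\lambda^3z_3\pmod{\m^n}.\]
\end{lemma}

\begin{proof}
As $\End(\bar E)$ is a quadratic order, it has only one subring $\cO$ of discriminant $D$. By Lemma 1, $\cO$ acts on $E\bmod\m^n$. The kernels of $\n$ and $\n'$ are \'etale of orders $N$ and $N'$, so they lift to subgroups $C,C'\subset E(R)$.

Let $\beta$ generate $\bar\n\n'$. Then $\beta\n=N\n'$, so over $R/\m^n$ the isogenies $\varphi_C\circ\beta$ and $\varphi_{C'}\circ N$ have the same kernel. Thus $E_C\simeq E_{C'}$ over $R/\m^n$. Such an isomorphism has the form $(x,y)\mapsto(\mu^2x,\mu^3y)$. This gives the last two congruences, with $\lambda=\mu^2N'/N$.

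Modulo $\m$ the form $\eta+c\omega$ is exact. By \eqref{pull} and the separability of the isogenies, so are $\eta_C+c_C\omega_C$ and $\eta_{C'}+c_{C'}\omega_{C'}$. An isomorphism preserves exact forms, so $c_{C'}\equiv\mu^2c_C\pmod\m$.
\end{proof}

Next we need to know that the points $z_C$ satisfy no small relation. Use the inhomogeneous coordinates $t=z_2^3/z_3^2$ and $u=z_1z_2/z_3$, and write $t_C,u_C$ for their values at $z_C$. The number $t_C$ determines $j(E_C)$. Since $E$ has no complex multiplication, the $t_C$ are distinct as $C$ runs over all subgroups of odd prime order.

\begin{lemma}
Let $X$ be large and let $N\in[X,2X]$ be prime. Let $G\in\Z[t,u]$ have degree at most $X^{1/4}$ in each variable and coefficients bounded by $\exp(X^{1/3})$, and assume $G(27,u)\not\equiv0$. Then $G(t_C,u_C)\ne0$ for some $C$ of order $N$.
\end{lemma}

\begin{proof}
Let $\omega_1,\omega_2$ be a basis of the period lattice, with $\tau=\omega_2/\omega_1$ in the upper half plane. For $\nu\in\Z$ put $\gamma=\omega_2+\nu\omega_1$, and let $C$ be generated by $\gamma/N$. The lattice of $E_C$ has the basis $\gamma/N,-\omega_1$, with ratio $\tau_\nu=-N/(\tau+\nu)$. Put $\kappa=2\pi N/\gamma$. With Eisenstein series evaluated at $\tau_\nu$, we have
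\[g_{2,C}=\frac{\kappa^4E_4}{12},\qquad g_{3,C}=\frac{\kappa^6E_6}{216},\qquad \int_{\gamma/N}\eta_C=-\frac\gamma N\cdot\frac{\kappa^2E_2}{12}.\]
By \eqref{pull}, $\int_{\gamma/N}(\eta_C+c_C\omega_C)=\int_\gamma(\eta+c\omega)$. Solving for $c_C$ we find
\[t_C=27\,\frac{E_4^3}{E_6^2},\qquad u_C=\frac{E_4}{E_6}\Big(\frac32E_2+\frac{q(\nu)}N\Big),\qquad q(\nu)=\frac{9\gamma}{2\pi^2}\int_\gamma(\eta+c\omega).\]
The class of $\eta+c\omega$ is not zero, so $q$ is a polynomial in $\nu$ of degree $1$ or $2$, independent of $N$. Fix $\nu_0$ so that $|q(\nu)-q(\nu')|\gg1$ for distinct integers $\nu,\nu'\ge\nu_0$.

Let $d=\lfloor X^{1/4}\rfloor$ and $\nu_0\le\nu\le\nu_0+d$. The $d+1$ numbers $u_\nu=3/2+q(\nu)/N$ are bounded, and their mutual distances are $\gg1/X$. Also $\operatorname{Im}\tau_\nu\gg X^{1/2}$, so $(t_C,u_C)$ is within $\exp(-X^{2/5})$ of $(27,u_\nu)$. If $G$ vanished at all these $(t_C,u_C)$, we would get
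\[|G(27,u_\nu)|\le\exp\big(-X^{2/5}+O(X^{1/3})\big).\]
Lagrange interpolation loses only a factor $\exp(O(d\log X))$. So all coefficients of the nonzero integer polynomial $G(27,u)$ would have absolute value less than $1$, which is absurd.
\end{proof}

We can now prove the main estimate. It should be compared with the total of all $\delta_v(D)$ for $|D|\le Y$, which is $\gg Y^{3/2}\log Y$.

\begin{lemma}
For all large $Y$ one has $\ \sum_{|D|\le Y}\sum_{\p\in S(c)}\delta_\p(D)\le2\,Y^{29/20}$.
\end{lemma}

\begin{proof}
Put $\delta(D)=\sum_{\p\in S(c)}\delta_\p(D)$ and $Y=X^{1.9}$, so that $Y^{29/20}=X^{2.755}$. Assume that the inequality fails, with $X$ large. Let $\cP$ be the set of primes in $[X,2X]$, and $P\asymp X/\log X$ their number.

We first choose two subsets of $\cP$. By the P\'olya--Vinogradov inequality,
\[\sum_{-Y\le a<0}\Big(\sum_{N\in\cP}\Big(\frac aN\Big)\Big)^2\ll YP+P^2X\log X.\]
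At most one $N\in\cP$ divides a given $D$. So all but $O(X\log X)$ of our discriminants satisfy $(D/N)=1$ for at least $P/3$ primes $N\in\cP$. Discard the exceptions. By \eqref{triv} they contribute $O(X^2)$, so the sum $W$ of the remaining $\delta(D)$ is at least $X^{2.755}$.

For each remaining $D$, list the $N\in\cP$ with $(D/N)=1$. Delete those $N$, at most three in number, for which the primes above $N$ contribute more than $\delta(D)/4$ to $\delta(D)$. Divide the rest into blocks according to the unordered pair of classes of the two ideals of norm $N$. Delete the blocks with fewer than $X^{0.03}$ elements; by \eqref{triv} this removes $O(X^{0.99})$ primes. What is left is a set $\cP(D)$ with at least $P/4$ elements.

Draw $\lceil X^{0.98}\rceil$ elements of $\cP$ independently and uniformly at random. A given surviving block is missed with probability at most $\exp(-X^{0.01})$, and there are at most $Y^2$ blocks altogether. Hence there is a set $\cP_0\subset\cP$ of size $O(X^{0.98})$ which meets every surviving block for every $D$.

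Put $W(N)=\sum_{D:\,N\in\cP(D)}\delta(D)$. Then $W(N)\le W$ and $\sum_NW(N)\ge PW/4$. Therefore the set $\cP_1=\{N\in\cP: W(N)\ge W/8\}$ has at least $P/8$ elements.

\medskip

Next comes the auxiliary polynomial. Give $z_1,z_2,z_3$ the weights $1,2,3$, and put $e=\lceil X^{1.5}\rceil$. For $F\in\Z[z_1,z_2,z_3]$ write $F_i=\frac1{i!}\partial^iF/\partial z_1^i$. We want $F\ne0$, homogeneous of some weight $k$, such that
\begin{equation}\label{aux}
F_i(z_{C'})=0\qquad(i<2e,\ |C'|\in\cP_0).
\end{equation}
By conjugacy it is enough to impose this for one $C'$ of each order. The coefficients of each equation are algebraic integers in a field of degree $O(X)$, with conjugates bounded by $X^{O(k)}$. The degrees of these fields, summed over all the equations, total $M\ll eX^{1.98}$. There are at least $k^2/12$ unknowns, so we may take $k\asymp X^{1.74}$ with $k^2/12\ge2M$. Siegel's lemma, that is, the box principle applied to all the archimedean embeddings of the equations, gives a solution with coefficients bounded by $X^{O(k)}$.

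We claim that
\begin{equation}\label{extra}
F_i(z_C)=0\qquad(i<e,\ |C|\in\cP_1).
\end{equation}
Fix $N\in\cP_1$ and $i<e$. Put $\Pi=\prod_{|C|=N}F_i(z_C)\in\cO_K$. Its factors are conjugate, so it suffices to show that $\Pi=0$.

Take $D$ with $N\in\cP(D)$, and take $N'\in\cP_0$ in the block of $N$. Let $\p\in S(c)$ be prime to $NN'$, with $n=\operatorname{ord}_\p H_D(j)\ge1$. By \eqref{triv} we have $n\le e$. With the notation of Lemma 2,
\[\lambda^{k-i}F_i(z_C)\equiv F_i(\lambda z_1,z_2',z_3')\pmod{\m^n}.\]
By \eqref{aux}, $F_i(T,z_2',z_3')$ is divisible by $(T-z_1')^e$ in $R[T]$. Since $\lambda z_1-z_1'\in\m$, the right side lies in $\m^e$. Thus $\p^n$ divides $\Pi$.

The primes $\p$ just considered account for at least half of $\delta(D)$. An ordinary prime divides $H_D(j)$ for at most $\log Y$ of our discriminants, because by Deuring's theorem $D$ is then the discriminant of $\End(\bar E)$ times an even power of $p$. So if $\Pi\ne0$, then
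\[\frac{X^{2.755}}{16\log Y}\le\frac{W(N)}{2\log Y}\le\log|N_{K/\Q}\Pi|\ll Xk\log X\ll X^{2.74}\log X.\]
This is false for large $X$, and \eqref{extra} follows.

\medskip

It remains to see that \eqref{extra} is impossible. Write $F=(z_3/z_2)^kf(t,u)$. The polynomial $f$ has the same coefficients as $F$, and $\deg_uf\le k$, $\deg_tf\le k/2$. By \eqref{extra} it vanishes to order at least $e$ in the variable $u$ at $PX/8$ or more points $(t_C,u_C)$, whose first coordinates are distinct.

Consider the irreducible factors of $f$ in $\Z[t,u]$ which involve $u$. Let $G$ be the product of those of multiplicity greater than $e/2$. For $1\le l\le e/2$, let $Q_l$ be the product of those whose multiplicity lies in $[l,e/2]$. In these products each factor is taken once. Then $f=a(t)f_1\prod_lQ_l$, where $f_1$ has the same zeros as $G$.

Take one of our points at which $aG\ne0$, and let $m_l$ be the order of vanishing of $Q_l(t_C,u)$ at $u_C$. Then $\sum m_l\ge e$, so $\sum\max(m_l-1,0)\ge e/2$. For $Q_l\neq1$ the resultant $\operatorname{Res}_u(Q_l,\partial Q_l/\partial u)$ is a nonzero polynomial in $t$ of degree at most $2k\deg_tQ_l$. It vanishes at $t_C$ to order at least $m_l-1$, since the Sylvester matrix has at least that corank there. The product of these resultants has degree at most $k^2$. So the number of our points at which $G\ne0$ is at most
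\[k+2k^2/e\ll X^{1.98}.\]
This is less than $PX/8$. Hence $G$ vanishes at some $(t_C,u_C)$, and by conjugacy it does so for all subgroups of the same order.

On the other hand, a power $G^s$ with $s>e/2$ divides $f$. So $G$ has degree at most $2k/e\ll X^{0.24}$ in each variable. By multiplicativity of the Mahler measure, its coefficients are bounded by $\exp(O(X^{0.24}\log X))$. By construction it is not divisible by $t-27$. This contradicts Lemma 3.
\end{proof}

We turn to the places not covered by Lemma 4. The first observation is that no single place matters.

\begin{lemma}
For each place $v$ of $K$ one has $\sum_{|D|\le Y}\delta_v(D)\ll_v Y^{3/2}$.
\end{lemma}

\begin{proof}
Let $v$ be archimedean. Choose $\tau$ with $j(\tau)=j$ at $v$, and a small disc $U$ around $\tau$ on which the modular function is injective. Each singular modulus outside $j(U)$ contributes $O(1)$. The others come from roots $\tau'\in U$ of primitive forms $(a,b,a')$ with $a\ll Y^{1/2}$, where $\operatorname{Re}\tau'=-b/2a$ and $|\tau'|^2=a'/a$. It follows that distinct $\tau'$ are $\gg1/Y$ apart, and that the number of them within distance $r$ of $\tau$ is $\ll Y^{1/2}+r^2Y^{3/2}$. Bound the contribution of the nearest one by \eqref{triv}, and sum over dyadic $r\gg1/Y$ for the rest. The result is $O(Y^{3/2})$.

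Let $v=\p$. If $j$ is not integral at $\p$ then $\delta_\p(D)=0$. Otherwise consider the lattices
\[L_n=\{\alpha-\bar\alpha:\ \alpha\in\End(E\bmod\m^n)\},\]
of rank at most $3$, with the quadratic form $\deg$. A subring $\cO=\Z[\alpha]$ of discriminant $D$ is determined by $a=\alpha-\bar\alpha$. This element has degree $|D|$ and lies in $L_n$ for $n\le n(\cO)$.

Put $\rho=p^{1/\operatorname{ord}p}$. If $a,b\in L_n$ are linearly independent, then $ab-ba$ is nonzero. It acts as zero on the Lie algebra of $E\bmod\m^n$, which has rank one. So its degree lies in $\m^n$, and
\begin{equation}\label{comm}
\rho^n\le\deg(ab-ba)\le4\deg a\,\deg b.
\end{equation}
The successive minima of $L_n$, as far as they exist, therefore satisfy $\mu_1\ge1$, $\mu_1\mu_2\gg\rho^{n/2}$ and $\mu_1\mu_2\mu_3\gg\rho^{3n/4}$. Consequently, with an absolute implied constant,
\begin{equation}\label{count}
\#\{a\in L_n:\ 0<\deg a\le Y\}\ll Y^{1/2}+Y\rho^{-n/2}+Y^{3/2}\rho^{-3n/4}.
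\end{equation}

Let $n_1$ be the least integer with $\rho^{n_1}>4Y^2$. By \eqref{comm}, the elements of $L_{n_1}$ of degree at most $Y$ are collinear. So the subrings with $n(\cO)\ge n_1$ involve $O(Y^{1/2})$ discriminants, which contribute $O(Y^{1+\epsilon})$ by \eqref{triv}. For the other subrings, $\sum n(\cO)$ is bounded by the sum of \eqref{count} over $n<n_1$, which is $O_v(Y^{3/2})$. Now apply Lemma 1.
\end{proof}

Infinitely many supersingular primes, taken together, could contribute a great deal. This is where (i) and (ii) enter. They let us prescribe the action of a complex multiplication on torsion points so that Frobenius cannot conjugate it into its dual.

\begin{lemma}
Let $E/\Q$ satisfy (i) or (ii). There are an integer $m\ge3$ and an endomorphism $\theta$ of the group $E[m]$, not scalar modulo any prime factor of $m$, such that no $g$ in the image of $\operatorname{Gal}(\bar\Q/\Q)$ in $\operatorname{Aut}E[m]$ satisfies $g\theta=\bar\theta g$. Here $\bar\theta=\operatorname{tr}\theta-\theta$.
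\end{lemma}

\begin{proof}
We may allow $m=2$, since $m$ can be replaced by $m^2$ and $\theta$ by any lifting. In case (i) let $m$ be the degree of the isogeny, and $\theta$ a projector onto its kernel. An element $g$ as above would move this kernel, which is impossible.

In case (ii) take $m=8|d_E|$. We shall choose an imaginary quadratic order $\cO=\Z[\alpha]$ whose discriminant is divisible by the odd part of $d_E$. Identify $E[m]$ with $\cO/m\cO$, and let $\theta$ be multiplication by $\alpha$. If $g\theta=\bar\theta g$, then $g(z)=\beta\bar z$ for a unit $\beta$, and $\det g=-\beta\bar\beta$.

Let $\operatorname{sgn}g$ be the sign of $g$ as a permutation of the three points of order $2$. Let $\chi$ be the Kronecker character of $d_E$, and $\chi_2$ its component at $2$. Both $\operatorname{sgn}g$ and $\chi(\det g)$ describe the action on $\sqrt\Delta$, so they are equal. Modulo each odd prime factor of $d_E$ the norm $\beta\bar\beta$ is a square. Therefore
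\begin{equation}\label{sign}
\operatorname{sgn}g=\frac{d_E}{|d_E|}\,\chi_2(\beta\bar\beta).
\end{equation}

If $d_E$ is positive and odd, let $\cO$ have discriminant $-3d_E$. The right side of \eqref{sign} is $1$. The ring $\cO/2\cO$ is $\mathbf F_4$ or $\mathbf F_2\times\mathbf F_2$. On it conjugation is a transposition, and multiplication by a unit is even. So the left side is $-1$.

If $d_E$ is negative and even, then $\chi_2$ is a nontrivial character modulo $8$, so it takes the value $-1$ at $3$ or at $7$. Let $\cO=\Z[\sqrt{-n}]$, where $n>0$ is divisible by the odd part of $d_E$, $n\equiv2\pmod4$, and $\chi_2(1+n)=-1$. Write $\beta=a+b\sqrt{-n}$, with $a$ odd. Conjugation is trivial modulo $2$, so $\operatorname{sgn}g=(-1)^b$. Modulo $8$ we have $\beta\bar\beta\equiv1$ for even $b$ and $\beta\bar\beta\equiv1+n$ for odd $b$. So the right side of \eqref{sign} is $-(-1)^b$. In both cases \eqref{sign} fails.
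\end{proof}

In the situation of Lemma 6, enlarge $K$ so that it contains the coordinates of the points of $E[m]$. Let $\Sigma$ be the set of supersingular primes of $K$ which are unramified over $\Q$ and do not divide $6mg_2g_3\Delta$. For $\p\in\Sigma$, say that $\cO\subset\End(\bar E)$ has {\it type} $\theta$ if $\cO=\Z[\alpha]$ with $\alpha$ acting as $\theta$ on $\bar E[m]=E[m]$. Let $n_\p(Y)$ be the sum of $n(\cO)$ over the subrings of type $\theta$ with discriminant of absolute value at most $Y$.

\begin{lemma}
One has $\sum_{\p\in\Sigma}n_\p(Y)\log N\p=o(Y^{3/2}\log Y)$.
\end{lemma}

\begin{proof}
Here $R$ is the ring of Witt vectors of $\bar{\mathbf F}_p$, and $\rho=p$. Let $\cO=\Z[\alpha]$ be one of the subrings in question, $n=n(\cO)$ and $a=\alpha-\bar\alpha$, so that $a^2=D$. We claim that
\begin{equation}\label{small}
p\le4Y,\qquad p^n\le16Y^2.
\end{equation}
Let $\pi$ be the $p$-power Frobenius of $\bar E$; it satisfies $\pi^2=-p$. Since $E$ is defined over $\Q$, the Frobenius automorphism of $R$ acts on $\End(E\bmod p^n)$, and it does so by conjugation by $\pi$. Hence $b=\pi a\pi^{-1}$ lies in $L_n$. If $b=-a$ then $\pi\alpha=\bar\alpha\pi$. Lemma 6 forbids this, because $\pi$ acts on $E[m]$ as an element of the Galois group.

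If $b=a$, then $a\in\Q\pi$, so $\operatorname{ord}D$ is odd. The action of $a$ on the Lie algebra shows that $D$ is a square in $R/p^n$. So $p^n$ divides $D$, and \eqref{small} holds. If $b\neq\pm a$, then $ab-ba=(a-b)(a+b)$. As in the proof of \eqref{comm}, $p^n$ divides $\deg(a-b)\deg(a+b)$. Both factors are positive integers not exceeding $4Y$, so \eqref{small} holds again.

Now sum \eqref{count} over the $n$ allowed by \eqref{small}. For $n=1$ its last term can be replaced by $Y^{3/2}/p$, since $L_1$ is the Gross lattice of a maximal order and has covolume $2p$ (cf.\ [G], \S12). We obtain
\[n_\p(Y)\log p\ll Y^{1/2}\log Y+Y\,\frac{\log p}{p^{1/2}}+Y^{3/2}\,\frac{\log p}p.\]
Summed over all $p\le4Y$, the first two terms give $O(Y^{3/2})$. The supersingular primes of $E/\Q$ have density zero [S2]. So the sum of $(\log p)/p$ over those up to $4Y$ is $o(\log Y)$.
\end{proof}

We are ready to prove the transcendence statement. Suppose that $\Phi\ne0$ and that $\Phi(c_\p)=0$ for almost all ordinary $\p$. After enlarging $K$ and rescaling the model, the roots $c_1,\dots,c_s$ of $\Phi$ lie in $\cO_K$. Then almost every ordinary prime belongs to one of the sets $S(c_1),\dots,S(c_s)$.

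Assume first that $E$ comes from $\Q$ and satisfies (i) or (ii). Take $m,\theta,K$ as above. Let $\mathcal M/K$ be the compactified modular curve classifying pairs $(E',\iota)$, where $\iota:E'[m]\to E[m]$ is an isomorphism preserving the Weil pairings. It is smooth, projective and geometrically connected, and it has the rational point $x_0=(E,\mathrm{id})$.

Let $Z\subset\mathcal M(\bar K)$ be the set of pairs with $\End(E')=\Z[\alpha]$, $\iota\alpha\iota^{-1}=\theta$, and discriminant satisfying $|D|\le Y$. This set is stable under $\operatorname{Gal}(\bar K/K)$, and we claim that $|Z|\asymp Y^{3/2}$. Indeed, fix a basis of $E[m]$ with the standard Weil pairing. If $\tau'$ is the root of a primitive positive form $(a,b,a')$, then $\C/(\Z+\Z\tau')$ with its standard level structure is a point of $\mathcal M$. Its endomorphism ring is generated by $a\tau'$, with matrix $\left(\begin{smallmatrix}0&-a'\\a&-b\end{smallmatrix}\right)$. The point lies in $Z$ as soon as this matrix is congruent to $\theta$ modulo $m$ and modulo scalars. That confines $(a,b,a')$ to one residue class modulo $m$, which is nonzero modulo each prime factor of $m$. Such a class contains $\gg Y^{3/2}$ primitive reduced forms with $|D|\le Y$. The upper bound is clear.

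Choose local height functions $\lambda_v$ for the divisor $(x_0)$, coming from the smooth model of $\mathcal M$ at almost all places (cf.\ [BG], Chapter 2). The divisor $(x_0)$ is ample, so its height is bounded below by a positive multiple of the height of the $j$-invariant, up to $O(1)$. A singular modulus of discriminant $D$ has height $\gg\log|D|$ when $|D|$ is large ([BHK], \S4; cf.\ also [H]). All but $O(Y^{3/4})$ points of $Z$ have $|D|\ge Y^{1/2}$. Hence
\begin{equation}\label{total}
\sum_v\sum_{x\in Z}\lambda_v(x)\gg Y^{3/2}\log Y.
\end{equation}

Since $x_0$ lies above $j$, we have $\lambda_v(x)\le\log^+|j-j(x)|_v^{-1}+O_v(1)$. For almost all $v$ the error term is absent, and $\lambda_v(x)=0$ unless $x$ and $x_0$ have the same reduction. The map $x\mapsto j(x)$ has fibres of bounded size. So by Lemma 5 any fixed finite set of places contributes $O(Y^{3/2})$ to \eqref{total}. By Lemma 4 the remaining ordinary primes contribute $O(Y^{29/20})$.

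There remain almost all primes $\p\in\Sigma$. If $x\in Z$ has the same reduction as $x_0$, then $\cO(j(x))$ has type $\theta$; the identification of the special fibres is unique up to sign, as $\operatorname{Aut}\bar E=\{\pm1\}$. So Lemma 1 gives $\sum_{x\in Z}\lambda_\p(x)\ll n_\p(Y)\log N\p$, uniformly in $\p$. By Lemma 7 these primes contribute $o(Y^{3/2}\log Y)$. This contradicts \eqref{total}.

If instead $E$ has only finitely many supersingular primes, take for $\mathcal M$ the $j$-line, for $x_0$ the point $j$, and for $Z$ the set of all singular moduli with $|D|\le Y$. Then \eqref{total} still holds, and Lemmas 4 and 5 already cover every place. The transcendence statement is proved.

\bigskip

To deduce the rest, let $E$ be arbitrary again and put $H=H^1_{DR}(E/K)$. Then $H^r_{DR}(E^n/K)=\bigwedge^r(H^{\oplus n})$. For a line $L\subset H$ let $F^i_L$ be the span of the products having at least $i$ factors in $L^{\oplus n}$. The Hodge filtration is $F^\bullet_{K\omega}$. The conjugate filtration modulo $\p$ is obtained in the same way from the line $F^1_{\con}H^1_{DR}$. The condition $\xi\in F^i_L$ defines a closed subscheme $B\subset\mathbf P(H)$, which we spread out over a localization of $\cO_K$. By hypothesis it contains the conjugate line at almost every $\p$.

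Under the assumptions of 2), $B$ cannot be finite over $K$, by what we have just proved. So $\xi\in F^i_L$ for every $L$, and $\xi$ belongs to the largest $SL(H)$-stable subspace of $F^i$. A copy of $\operatorname{Sym}^lH$ in $H^r_{DR}$ lies in $F^i$ exactly when $l\le r-2i$. This subspace is therefore a sum of isotypic components. These components are defined in rational Betti cohomology and are Hodge substructures. This proves (**) and completes 2).

For 1), if $E$ has infinitely many supersingular primes, then $\xi$ lies in $F^i$ modulo infinitely many primes, and hence lies in $F^i$. Otherwise $E$ has no complex multiplication, so 2) applies, and (**) implies (*). The Theorem is proved.

\bigskip

{\it Remark.} For the Legendre family the result takes a concrete form. Let
\[A_p(T)=\sum_{i=0}^{(p-1)/2}\binom{(p-1)/2}{i}^2T^i\in\mathbf F_p[T]\]
be the Hasse polynomial, and let $\lambda\in\Q\setminus\{0,1\}$. We claim that the residues $A_p'(\lambda)/A_p(\lambda)$, taken at the primes with $A_p(\lambda)\ne0$, satisfy a fixed nonzero polynomial over $\Q$ for almost all such $p$ if and only if $\lambda\in\{-1,2,1/2\}$.

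Indeed, on $y^2=x(x-1)(x-\lambda)$ the classes of $dx/y$ and of its derivative $dx/(2(x-\lambda)y)$ with respect to $\lambda$ form a basis of $H^1_{DR}$. Up to sign, $A_p(\lambda)$ is the coefficient of $x^{p-1}$ in $(x(x-1)(x-\lambda))^{(p-1)/2}$. Differentiating with respect to $\lambda$ shows that
\[A_p(\lambda)\,\frac{dx}{2(x-\lambda)y}-A_p'(\lambda)\,\frac{dx}y\]
is exact modulo $p$. So for almost all ordinary $p$ the quotient $A'_p(\lambda)/A_p(\lambda)$ is a fixed nonconstant affine function of $c_p$. The curve satisfies (i). It has complex multiplication for the three values listed, and for every other rational $\lambda$ its $j$-invariant is not an integer. The claim now follows from the Theorem and the comment after it.

\bigskip
\bigskip

\centerline{\bf References}

\bigskip

[A] Y.~Andr\'e, Sur la conjecture des $p$-courbures de Grothendieck--Katz et un probl\`eme de Dwork, in: Geometric Aspects of Dwork Theory, de Gruyter 2004, 55--112.

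[BG] E.~Bombieri, W.~Gubler, Heights in Diophantine Geometry, Cambridge University Press 2006.

[BHK] Yu.~Bilu, P.~Habegger, L.~K\"uhne, No singular modulus is a unit, Int. Math. Res. Not. (2020), 10005--10041.

[Bo] J.-B.~Bost, Algebraic leaves of algebraic foliations over number fields, Publ. Math. IH\'ES 93 (2001), 161--221.

[CC] D.V.~Chudnovsky, G.V.~Chudnovsky, Applications of Pad\'e approximations to the Grothendieck conjecture on linear differential equations, Lecture Notes in Math. 1135, Springer 1985, 52--100.

[Ch] F.~Charles, Exceptional isogenies between reductions of pairs of elliptic curves, Duke Math. J. 167 (2018), 2039--2072.

[E] N.~Elkies, Supersingular primes for elliptic curves over real number fields, Compositio Math. 72 (1989), 165--172.

[G] B.~Gross, Heights and the special values of $L$-series, CMS Conf. Proc. 7 (1987), 115--187.

[GZ] B.~Gross, D.~Zagier, On singular moduli, J. reine angew. Math. 355 (1985), 191--220.

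[H] P.~Habegger, Singular moduli that are algebraic units, Algebra Number Theory 9 (2015), 1515--1524.

[K] N.~Katz, $p$-adic properties of modular schemes and modular forms, Lecture Notes in Math. 350, Springer 1973, 69--190.

[LZ] F.~Luca, W.~Zudilin, Poor man's transcendence for Frobenius traces of elliptic curves, arXiv:2507.14773.

[Mo] M.~Mohajer, Rational elliptic period relations across realizations: complex lattices, local $p$-adic periods, and Drinfeld modules, arXiv:2611.25399.

[MS] T.~Matsusaka, S.~Seki, Some results on naive transcendence in the ring of integers modulo infinitely large primes, arXiv:2604.25566.

[O] A.~Ogus, Hodge cycles and crystalline cohomology, Lecture Notes in Math. 900, Springer 1982, 357--414.

[S1] J.-P.~Serre, Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques, Invent. Math. 15 (1972), 259--331.

[S2] J.-P.~Serre, Quelques applications du th\'eor\`eme de densit\'e de Chebotarev, Publ. Math. IH\'ES 54 (1981), 123--201.

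[T] Y.~Tang, Cycles in the de Rham cohomology of abelian varieties over number fields, Compositio Math. 154 (2018), 850--882.

[V] J.~V\'elu, Isog\'enies entre courbes elliptiques, C. R. Acad. Sci. Paris 273 (1971), 238--241.

[W] M.~Walsh, The algebraicity of ill-distributed sets, Geom. Funct. Anal. 24 (2014), 959--967.

\end{document}
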